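\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,bm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\wl}[1]{\langle\!\langle #1\rangle\!\rangle_c}
\newcommand{\lQ}{\Lambda_{\rm QCD}}
\newcommand{\als}{\alpha_{\rm s}}
\newcommand{\EM}{{\rm em}}
\newcommand{\eff}{{\rm eff}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\bPi}{\bm{\Pi}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bD}{\bm{\mathcal D}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bB}{{\bf B}}
\newcommand{\br}{{\bf r}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bd}{{\bf d}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bk}{{\bf k}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
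\newcommand{\cD}{{\mathcal D}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}

\begin{document}

\title{Magnetic dipole transitions of strongly coupled quarkonium:\\
the matching at order $1/m^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The magnetic dipole couplings of heavy quarkonium are matched from NRQCD to
strongly coupled pNRQCD at order $1/m^3$. The two momentum-independent
coefficients of this order are expressed through static Wilson loops with two
and three field insertions. This completes the non-perturbative magnetic dipole
transition operator at relative order $v^2$. The resulting amplitudes are given
for allowed $S$- and $P$-wave transitions and for hindered $S$-wave transitions.
\end{abstract}

\section{Introduction}

Magnetic dipole (M1) transitions of charmonium and bottomonium have been
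measured at CLEO, BES and the B factories \cite{QWG}. They are sensitive to the
dynamics of the bound state. Relativistic corrections are sizeable in the allowed
transitions, and they make up the whole amplitude in the hindered ones, which
change the radial quantum number. Since many of these processes involve excited
states, their description in QCD has to be non-perturbative.

The relevant scales are the heavy-quark mass $m$, the relative momentum $mv$ and
the binding energy $mv^2$, where $v\ll1$. The photon energy $k_\gamma$ is at most
of order $mv^2$. Removing the scale $m$ from QCD leads to NRQCD \cite{NRQCD}, and
removing also $mv$ leads to pNRQCD \cite{pNRQCD}. In the strong-coupling regime,
$mv\sim\lQ$, the second step can be expanded in $1/m$ but not in $\als$. The
matching coefficients are then static Wilson loops with field insertions
\cite{BPSV,PV}.

The M1 couplings of order $1/m$ and $1/m^2$ were determined exactly in
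\cite{Vairo,BJV}. At weak coupling, the remaining corrections of relative order
$v^2$ follow from tree-level matching, and the widths have been calculated in
\cite{BJV,PS}. At strong coupling one needs the non-perturbative matching at
order $1/m^3$, which was left open in \cite{Vairo}. The closest later work is
\cite{BPV}. There the electric dipole transitions were completed at relative
order $v^2$. For M1 transitions it was concluded that all relevant $1/m^3$
coefficients can be matched exactly except one, $V^{\frac{\sigma\cdot B}{m^3}}$,
whose Wilson-loop expression was unknown. To our knowledge it has remained so. Its
contribution is of relative order $\lQ^2/m^2\sim v^2$, as large as the other
relativistic corrections.

Here we carry out the $1/m^3$ matching. The result is Eq.~(\ref{U}), from which
the missing coefficient and its tensor partner follow in Eq.~(\ref{V3}). The main
obstacle is the orbital part of the magnetic moment, which in a direct calculation
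requires the full $1/m^3$ NRQCD Hamiltonian and the second-order states. We avoid
both by using the boost generator of NRQCD. The use of boosts to constrain the
electromagnetic couplings of composite systems is an old idea
\cite{boost,Grotch}, and so is its use for the spin-orbit potential
\cite{Gromes}. In our case the generator also connects the ground state with its
gluonic excitations, and these matrix elements have to be kept.

\section{NRQCD}

As in \cite{Vairo}, light quarks are neglected. We work in the gauge $A_0=0$, in
the sector with one quark ($a=1$) and one antiquark ($a=2$) of the same flavour.
They have positions $\bx_a$, spins $\bs_a/2$, colour generators $T_a^c$ and
electric charges $q_1=-q_2=q\equiv ee_Q$. We define
\be
\bPi_a=\bp_a-g{\bf A}^c(\bx_a)T_a^c,\qquad
\bE_a=g\bE^c(\bx_a)T_a^c,\qquad
\bB_a=g\bB^c(\bx_a)T_a^c,
\ee
and $\br=\bx_1-\bx_2$, $\bR=(\bx_1+\bx_2)/2$, $\bp=(\bp_1-\bp_2)/2$. We shall use
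the abbreviations
\be
O_\pm=O_1\pm O_2,\qquad \dot O=i[H,O],\qquad
A\circ B=\tfrac12\{A,B\},\qquad
({\bf A}\wedge{\bf B})^l=\epsilon^{ljk}A^j\circ B^k .
\ee

Without photons, the Hamiltonian is
\be
H=2m+H_0+\sum_a\left[h_a-\frac{c_S}{4m^2}\,\bs_a\cdot(\bE_a\wedge\bPi_a)\right]+\dots,
\qquad
h_a=\frac{\bPi_a^2}{2m}-\frac{c_F}{2m}\,\bs_a\cdot\bB_a ,
\label{H}
\ee
where $H_0=\int d^3x\,{\mathcal H}_0(\bx)$ is the Yang--Mills Hamiltonian and
$c_S=2c_F-1$ \cite{Manohar}. The omitted $1/m^2$ terms (Darwin, four-fermion and
purely gluonic) commute with $\bx_a$, so that
\be
\dot\bx_a=\frac{\bPi_a}{m}-\frac{c_S}{4m^2}\,\bs_a\times\bE_a+\cO(1/m^3).
\label{xdot}
\ee
The canonical commutation relations give
\be
i[H_0,\bPi_a]=\bE_a,\qquad \bPi_a\times\bPi_a=i\bB_a ,
\label{comm}
\ee
and, for $r\neq0$, $\bPi_1$ commutes with $\bPi_2$ and $\bE_2$.

The boost generator has been constructed up to order $1/m$ in \cite{BGV},
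Eqs.~(20) and (21). At $t=0$ it may be written as ${\bf K}=\bR\circ H+\bd$, with
\be
\bd=\bd_0+\frac12\,\br\circ(h_1-h_2)+\sum_a\frac{\bPi_a\times\bs_a}{4m}+\cO(1/m^2),
\qquad
\bd_0=\int d^3x\,(\bx-\bR)\,{\mathcal H}_0(\bx).
\label{d}
\ee
The operator $\bd$ is the dipole moment of the energy about $\bR$. If $\bP$ is the
total momentum, the Poincar\'e relation $i[H,{\bf K}]=\bP$ reads
\be
\dot\bR\circ H+\dot\bd=\bP .
\label{poincare}
\ee
It holds order by order in $1/m$, in any regularization that respects the
Poincar\'e algebra. We shall also need
\be
i[H_0,\bd_0]=\bP-\bPi_+,\qquad [\Pi_-^j,d_0^k]=\frac i2\,r^kE_+^j .
\label{d0}
\ee
The first relation is the $\cO(m^0)$ term of Eq.~(\ref{poincare}). The second
follows from $[\Pi_a^j,{\mathcal H}_0(\bx)]=iE_a^j\,\delta^3(\bx-\bx_a)$.

Let us now couple one photon. The minimal coupling is
$\sum_aq_a[A_0^\EM(\bx_a)-A^{\EM\,j}(\bx_a)\circ\dot x_a^j]$. As usual
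\cite{PZ,BJV}, we add the time derivative of
$q\int_{\bx_2}^{\bx_1}d\bx\cdot{\bf A}^\EM$ and expand the fields about $\bR$.
This gives $-q\,\br\cdot\bE^\EM-q\,(\br\wedge\dot\bR)\cdot\bB^\EM$ plus terms with
gradients of the fields. Including the non-minimal operators of \cite{Vairo,BJV},
we have
\be
H_\gamma=-q\,\br\cdot\bE^\EM-\bmu\cdot\bB^\EM
-\frac{q\,c_F^\EM}{16m}(\br\cdot\bm\nabla_R)^2\,\bs_-\cdot\bB^\EM
-\frac{c_S^\EM}{4m^2}\sum_aq_a\,\bs_a\cdot\big(\bE^\EM(\bx_a)\wedge\bPi_a\big)+\dots,
\label{Hgamma}
\ee
where $c_F^\EM=1+\kappa$, $c_S^\EM=1+2\kappa$,
$\kappa=2\als(m)/(3\pi)+\cO(\als^2)$, and the magnetic moment is
\be
\bmu=\frac{q\,c_F^\EM}{2m}\,\bs_-
-\sum_a\frac{q_a}{4m^3}\Big[\bPi_a^2\,\bs_a+\kappa\,(\bs_a\cdot\bPi_a)\circ\bPi_a\Big]
+q\,\br\wedge\dot\bR .
\label{mu}
\ee
The coefficient $c_{W1}^\EM$ of \cite{Vairo} cancels for a uniform field. The mixed
photon--gluon operators of order $1/m^3$, and the reordering of ${\bf A}^\EM$
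inside the $1/m^3$ terms of $H$, add to $\bmu$ only terms proportional to
$B_a^i/m^3$. These have no expectation value in the static ground state and have
been dropped. The dots in Eq.~(\ref{Hgamma}) will be discussed in
Sec.~\ref{sec:trans}.

\section{pNRQCD and Wilson Loops}

We make the standard assumptions of the strong-coupling matching \cite{BPSV,PV}.
At fixed $\bx_1,\bx_2$, the ground state $\ket0$ of $H_0$ is unique apart from the
spins. It has energy $V^{(0)}(r)$ and is separated from the excited states by a gap
of order $\lQ$. Only terms analytic in $1/m$ are kept, hence we do not consider the
local terms generated at the scale $\sqrt{m\lQ}$ \cite{sqrt}. We set
\be
\Delta=H_0-V^{(0)},\qquad G=\frac{1-\ket0\bra0}{\Delta},\qquad
\hat\bE_a=\bE_a-\bra0\bE_a\ket0=\bE_a+\bm\nabla_aV^{(0)} ,
\ee
so that $[\bPi_a,\Delta]=i\hat\bE_a$.

Three symmetry properties will be used repeatedly.
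\begin{itemize}
\item[(i)] By rotations and parity, expectation values in $\ket0$ are tensors built
from $\hat\br$.
\item[(ii)] Charge conjugation exchanges the labels 1 and 2, and reverses $\br$ and $\bp$.
\item[(iii)] Time reversal changes the sign of $\bPi_a$ and $\bB_a$, but not of
$\bE_a$. We choose $\ket0$ invariant under it and under translations. Correlators
with an even (odd) number of chromomagnetic fields are then real (imaginary), and
$\bra0\bB_a\ket0=0$.
\end{itemize}

For a state $\ket s$ that depends on $\bx_1$ and $\bx_2$, we write
$\bPi_a\ket s=\ket s\,\bp_a+\bD_a\ket s$. Here $\bp_a$ acts on the wave function
standing to the right, and the covariant derivative $\bD_a$ acts on $\ket s$ only.
By (iii), $\bra0\bD_a\ket0=0$. Differentiating $\Delta\ket0=0$ then gives
\be
\Delta\,\bD_a\ket0=-i\hat\bE_a\ket0,\qquad \bD_a\ket0=-iG\bE_a\ket0 .
\label{D0}
\ee
By (i) and (ii), $\bra0\bd_0\ket0=0$. Since $(\bP-\bPi_+)\ket0=-\bD_+\ket0$, the
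first of Eqs.~(\ref{d0}) fixes the state $\ket\bd\equiv\bd_0\ket0$:
\be
\Delta\ket\bd=i\bD_+\ket0,\qquad \ket\bd=G^2\bE_+\ket0 .
\label{ketd}
\ee

The matching will involve the following real quantities, with $a,b\in\{1,2,+,-\}$:
\begin{align}
\cE_{ab}^{ij}&=\bra0E_a^iG^2E_b^j\ket0=\int_0^\infty d\tau\,\tau\,\wl{E_a^i(\tau)E_b^j(0)},
\label{EE}\\
\cB_{ab}^{ij}&=\bra0B_a^iG^2B_b^j\ket0=\int_0^\infty d\tau\,\tau\,\wl{B_a^i(\tau)B_b^j(0)},
\label{BB}\\
\epsilon^{jil}\hat r^l\,C_a^{(n)}&=i\bra0E_a^jG^nB_1^i\ket0
=i\int_0^\infty d\tau\,\frac{\tau^{n-1}}{(n-1)!}\,\wl{E_a^j(\tau)B_1^i(0)},
\label{EB}\\
\cW^{li}&=i\epsilon^{ljk}\bra0B_1^i\Big[G^3\big(\hat E_+^jGE_-^k-\hat E_-^jGE_+^k\big)
-G^2\hat E_-^jG^2E_+^k\Big]\ket0\nn\\
&=\frac i2\,\epsilon^{ljk}\int_0^\infty d\tau\int_0^\infty d\tau'\,
\Big[\tau^2\,\wl{B_1^i(\tau+\tau')E_+^j(\tau')E_-^k(0)}\nn\\
&\hspace{42mm}-\tau(\tau+2\tau')\,\wl{B_1^i(\tau+\tau')E_-^j(\tau')E_+^k(0)}\Big].
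\label{W}
\end{align}
Here $O(\tau)=e^{H_0\tau}Oe^{-H_0\tau}$, and $\wl{\dots}$ is the connected
correlator in $\ket0$. Equivalently, it is the connected average of the insertions
in a normalized static Wilson loop of infinite Euclidean time extent
\cite{BPSV,PV}. In the loop, $\bE_1$ and $\bE_2$ stand for the Minkowskian fields
$g\bE(\bx_1)$ and $-g\bE(\bx_2)$, and likewise for $\bB_a$. The integral forms follow
from $\Delta^{-n}=\int_0^\infty d\tau\,\tau^{n-1}e^{-\Delta\tau}/(n-1)!$ on the
excited states. By (i), all these tensors are symmetric. We also define
\be
\delta_\perp^{ij}=\delta^{ij}-\hat r^i\hat r^j,\qquad
\cC^{ij}=\nabla_r^i\big(\hat r^jC_+^{(3)}\big),\qquad
(pp)^{ij}=p^ip^j,\qquad
\widetilde A^{ij}=\delta^{ij}\,\tr A-A^{ij},
\ee
the last for any tensor $A$. Equations (\ref{D0}) and (\ref{ketd}) imply
\be
\bra0\Pi_a^i\Pi_b^j\ket0=p_a^ip_b^j+\cE_{ab}^{ij},\qquad
\bra0E_a^i\,d_0^j\ket0=\cE_{a+}^{ij}.
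\label{PiPi}
\ee
In particular, the rest-frame pNRQCD Hamiltonian is
$h=\bp^2/m+V^{(0)}+V^{(1)}/m+\cO(1/m^2)$, where $V^{(1)}=\tr\cE_{11}$ is the $1/m$
potential of \cite{BPSV}.

A pNRQCD wave function $\Phi$ corresponds to the NRQCD state $\Omega\Phi$, with
\be
\Omega=\ket0\Big(1-\frac12X^\dagger X\Big)+X+X'+\cO(1/m^3).
\label{Omega}
\ee
The corrections $X$ and $X'$ are orthogonal to $\ket0$ and of order $1/m$ and
$1/m^2$. The first one solves $H_0X-XV^{(0)}=-(1-\ket0\bra0)(h_1+h_2)\ket0$, hence
\be
X=X_p+X_\sigma,\qquad X_\sigma=\frac{c_F}{2m}\sum_a\bs_a\cdot G\bB_a\ket0 .
\ee
The part $X_p$ comes from the kinetic energy. We only need to know that it is spin
independent, even under time reversal and at most linear in $\bp_a$. An NRQCD
operator $O$ matches onto $O_\eff=\Omega^\dagger O\,\Omega$.

\section{Magnetic Couplings in pNRQCD}

In the operator basis of \cite{Vairo}, the couplings to the undifferentiated
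magnetic field are defined by
\begin{align}
\bmu_\eff=q\Bigg[&\frac{V^{\frac{\sigma\cdot B}{m}}}{2m}
+\frac{V^{\frac{\sigma\cdot B}{m^2}}-V^{\frac{\sigma\cdot(r\times r\times B)}{m^2}}\delta_\perp}{4m^2r}
-\frac{V^{\frac{\nabla_r^2\sigma\cdot B}{m^3}}\,\bp^2
+V^{\frac{(\nabla_r\cdot\sigma)(\nabla_r\cdot B)}{m^3}}\,pp}{4m^3}\nn\\
&+\frac{V^{\frac{\sigma\cdot B}{m^3}}-V^{\frac{\sigma\cdot(r\times r\times B)}{m^3}}\delta_\perp}{4m^3r^2}
\Bigg]\bs_- ,
\label{basis}
\end{align}
where the tensors act on the vector $\bs_-$. We do not assume this form, but obtain
it by matching the three terms of Eq.~(\ref{mu}) in turn, at $\bP=0$.

\paragraph{The spin term.}
Since $\bs_1$ commutes with $\ket0\bra0$, the correction $X'$ does not contribute, and
\be
(\bs_1)_\eff=\bs_1+X^\dagger\bs_1X-\bs_1\circ(X^\dagger X)+\cO(1/m^3).
\label{sigma0}
\ee
The terms with two factors $X_p$ cancel. For the mixed terms we write
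$X_p^\dagger X_\sigma=\sum_a\bs_a\cdot{\bf Y}_a$. Their contribution to the component
$k$ is $\frac12[\sigma_1^k,\sigma_1^i](Y_1^i-Y_1^{i\dagger})$. Now ${\bf Y}_a$ is an
axial vector, odd under time reversal and at most linear in the momenta. It is
therefore a combination of $\br\times\bp_1$ and $\br\times\bp_2$ with real
coefficients depending on $r$. Such an operator is Hermitian, so the mixed terms
vanish. The terms with two factors $X_\sigma$ are
\be
\frac{c_F^2}{4m^2}\sum_{a,b}\cB_{ab}^{ij}
\Big[\sigma_a^i\sigma_1^k\sigma_b^j-\sigma_1^k\circ(\sigma_a^i\sigma_b^j)\Big].
\ee
The bracket vanishes for $a=b=2$. The terms $(1,2)$ and $(2,1)$ cancel each other,
because $\cB_{12}^{ij}=\cB_{21}^{ji}$. The term $(1,1)$ gives
\be
(\bs_a)_\eff=\Big(1-\frac{c_F^2}{2m^2}\,\widetilde\cB_{11}\Big)\bs_a+\cO(1/m^3),
\label{sigma}
\ee
where the case $a=2$ follows from (ii). The correction describes spin flips into
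virtual hybrid states. An analogous effect is known for heavy-light mesons at zero
recoil \cite{BSUV}.

Equation (\ref{sigma0}) also holds with $\bs_1$ replaced by a function of $\bx_1$
and $\bx_2$. Such a function commutes with $X_\sigma$, and the mixed terms vanish
again because ${\bf Y}_a$ is Hermitian. Hence $\br\cdot\bE^\EM(\bR)$ gets no
spin-dependent correction through order $1/m^2$.

\paragraph{The kinetic term.}
The second term of Eq.~(\ref{mu}) is already of order $1/m^3$. By
Eq.~(\ref{PiPi}) it matches onto
\be
-\frac{q}{4m^3}\Big[\bp^2+V^{(1)}+\kappa\,(pp+\cE_{11})\Big]\bs_- .
\label{kin}
\ee

\paragraph{The orbital term.}
We apply $\br\wedge$ to Eq.~(\ref{poincare}). The identity
$A\circ(B\circ C)-(A\circ B)\circ C=\frac14[[A,C],B]$ and Eq.~(\ref{comm}) give
\be
\big[\br\wedge(\dot\bR\circ H)-(\br\wedge\dot\bR)\circ H\big]^l
=\frac i4\,\epsilon^{ljk}[\dot r^j,\dot R^k]=-\frac{B_-^l}{4m^2}+\cO(1/m^3).
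\ee
Because $\bra0\bB_-\ket0=0$, the quarkonium matrix elements of this difference are
$\cO(1/m^3)$. Moreover, $\br\wedge\dot\bd=i[H,\br\wedge\bd]-\dot\br\wedge\bd$. For
states at rest with masses $M_i$ and $M_f$ we obtain
\be
\frac{M_i+M_f}{2}\,\bra f\br\wedge\dot\bR\ket i
=\bra f\dot\br\wedge\bd\ket i+i(M_i-M_f)\bra f\br\wedge\bd\ket i+\cO(1/m^3).
\label{sumrule}
\ee
The prefactor on the left is $2m$ at leading order. Thus we need
$(\dot\br\wedge\bd)_\eff$ only at order $1/m^2$. Since
$M_i-M_f\simeq k_\gamma\lesssim mv^2$, we need $(\br\wedge\bd)_\eff$ only at order $1/m$.

Both operators are axial vectors and are odd under charge conjugation. By parity
and (ii), they have no spin-independent part at $\bP=0$. The same is true of
$\bd_\eff$, which is a polar vector and even under charge conjugation. At order $1/m$,
the chromomagnetic term in $\bd$ has no expectation value. The correction to
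$\bd_0$ from $X_\sigma$ vanishes too, because $\bra0B_a^iG\ket{d^j}$ is imaginary.
Therefore
\be
\bd_\eff=\frac{\bp\times\bs_-}{4m}+\cO(1/m^2),\qquad
(\br\wedge\bd)_\eff=\frac{\br\wedge(\bp\times\bs_-)}{4m}+\cO(1/m^2).
\label{deff}
\ee

According to Eqs.~(\ref{xdot}), (\ref{d}) and (\ref{Omega}), the spin enters
$\dot\br\wedge\bd$ at order $1/m^2$ in exactly four ways:
\be
(\dot\br\wedge\bd)_\eff=\frac1{m^2}\,(N_1+N_2+N_3+N_4)\,\bs_-+\cO(1/m^3).
\ee
The term $N_1$ combines $\bPi_-/m$ with $\bPi_a\times\bs_a/(4m)$, and $N_2$ combines
it with the chromomagnetic part of $\br\circ(h_1-h_2)/2$. The term $N_3$ combines
the spin-dependent part of $\dot\br$ with $\bd_0$. Finally, $N_4$ is the correction
to $\bPi_-\wedge\bd_0/m$ induced by $X_\sigma$. By (ii), it is enough to calculate
the coefficient of $\bs_1$.

The first three terms are expectation values in $\ket0$. They follow from
Eq.~(\ref{PiPi}), from
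$\bra0\Pi_-^j\circ B_1^i\ket0=\epsilon^{jin}\hat r^nC_-^{(1)}$, and from
$\epsilon^{ljk}\epsilon^{jin}\hat r^k\hat r^n=-\delta_\perp^{li}$:
\be
N_1=-\frac12\,\widetilde{pp}-\frac14\,\widetilde\cE_{1-},\qquad
N_2=\frac{c_F}{4}\,r\,C_-^{(1)}\delta_\perp,\qquad
N_3=\frac{c_S}{4}\,\widetilde\cE_{1+}.
\label{N123}
\ee

The fourth term is
$N_4^{li}=\frac{c_F}{2}\bra0B_1^iG\,(\bPi_-\wedge\bd_0)^l\ket0+{\rm h.c.}$ Moving
$\bd_0$ to the right with Eq.~(\ref{d0}), we have
\be
(\bPi_-\wedge\bd_0)^l\ket0=\epsilon^{ljk}
\Big[\cD_-^j\ket{d^k}+2\ket{d^k}\,p^j-\frac i4\,r^kE_+^j\ket0\Big].
\label{three}
\ee
We contract this with $\bra0B_1^iG$ and add the Hermitian conjugate. The second
term in the bracket gives
$2i(\delta^{li}\hat r^j-\delta^{ij}\hat r^l)C_+^{(3)}p^j+{\rm h.c.}=-2\widetilde\cC^{li}$.
The third gives $-rC_+^{(1)}\delta_\perp^{li}/2$.

For the first term we need the curl of $\ket\bd$. Differentiating
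Eq.~(\ref{ketd}) and using Eq.~(\ref{comm}), we find
\be
\Delta\,\bD_-\times\ket\bd=-\bB_-\ket0+2i\,\bD_1\times\bD_2\ket0-i\hat\bE_-\times\ket\bd .
\label{curl}
\ee
Next we apply $\cD_1^j$ to the first of Eqs.~(\ref{D0}) with $a=2$:
\be
\Delta\,\cD_1^j\cD_2^k\ket0=-\big(\hat E_1^jGE_2^k+\hat E_2^kGE_1^j
+\nabla_1^j\nabla_2^kV^{(0)}\big)\ket0 .
\ee
The last term is symmetric in $j$ and $k$, hence
\be
2\Delta\,\bD_1\times\bD_2\ket0=\big(\hat\bE_+\times G\bE_--\hat\bE_-\times G\bE_+\big)\ket0 .
\label{D1D2}
\ee
Multiplying Eq.~(\ref{curl}) by $\bra0B_1^iG^2$ and inserting Eqs.~(\ref{D1D2}) and
(\ref{ketd}), we get
$\epsilon^{ljk}\bra0B_1^iG\,\cD_-^j\ket{d^k}=-\cB_{1-}^{li}+\cW^{li}$. Altogether,
\be
N_4=c_F\Big[\cW-\cB_{1-}-\widetilde\cC-\frac r4\,C_+^{(1)}\delta_\perp\Big].
\label{N4}
\ee

\paragraph{The result.}
We add Eqs.~(\ref{sigma}) and (\ref{kin}) to the orbital term and use $c_S=2c_F-1$.
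The transition magnetic moment is
\be
\bra f\bmu\ket i=\frac{q}{2m}\,\bra{\Phi_f}
\left[c_F^\EM-\frac{\bp^2}{m^2}+\frac{1-\kappa}{2}\,\frac{pp}{m^2}+\frac{U}{m^2}\right]\bs_-
+\frac{ik_\gamma}{4m}\,\br\wedge(\bp\times\bs_-)\,\ket{\Phi_i},
\label{main}
\ee
where the tensor $U=U_L(r)\,\hat r\hat r+U_T(r)\,\delta_\perp$ is
\be
\boxed{\;
\begin{aligned}
U={}&-V^{(1)}+\frac{1-\kappa}{2}\,\cE_{11}-\frac{c_F^\EM c_F^2}{2}\,\widetilde\cB_{11}\\
&+c_F\left[\frac12\,\widetilde\cE_{1+}-\frac r2\,C_2^{(1)}\delta_\perp
-\widetilde\cC-\cB_{1-}+\cW\right].
\end{aligned}\;}
\label{U}
\ee
No expansion in $\als$ has been made. The neglected terms are of order
$q\lQ^3/m^4$ and $qk_\gamma\lQ/m^3$, both of relative order $v^3$. In the Lagrangian,
the latter correspond to $1/m^3$ operators with a time derivative of $\bB^\EM$.
Leaving them in this form fixes the freedom of field redefinitions.

To reach the basis (\ref{basis}), we replace $ik_\gamma$ in Eq.~(\ref{main}) by a
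commutator with $h$:
\be
-i\Big[h,\frac{\br\wedge(\bp\times\bs_-)}{4m}\Big]
=\left[\frac{\widetilde{pp}}{2m^2}
-\frac{r}{4m}\Big(V^{(0)\prime}+\frac{V^{(1)\prime}}{m}\Big)\delta_\perp\right]\bs_-+\cO(1/m^3).
\ee
We then read off
\be
\begin{gathered}
V^{\frac{\sigma\cdot B}{m}}=c_F^\EM,\qquad
V^{\frac{\sigma\cdot B}{m^2}}=0,\qquad
V^{\frac{\sigma\cdot(r\times r\times B)}{m^2}}=\frac{r^2}{2}V^{(0)\prime},\\
V^{\frac{\nabla_r^2\sigma\cdot B}{m^3}}=1,\qquad
V^{\frac{(\nabla_r\cdot\sigma)(\nabla_r\cdot B)}{m^3}}=\kappa .
\end{gathered}
\label{known}
\ee
The first line reproduces \cite{Vairo,BJV}. The second shows that the
momentum-dependent couplings get no soft correction, in line with \cite{BPV}. The
two remaining coefficients are
\be
\boxed{\;
V^{\frac{\sigma\cdot B}{m^3}}=2r^2\,U_L,\qquad
V^{\frac{\sigma\cdot(r\times r\times B)}{m^3}}=\frac{r^3}{2}V^{(1)\prime}+2r^2\,(U_L-U_T).\;}
\label{V3}
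\ee
The first is the one left undetermined in \cite{BPV}. We find that the second
also contains Wilson-loop amplitudes, besides the term fixed by the $1/m$ potential.

\section{Checks of the Matching}

Equation (\ref{U}) can be evaluated exactly if the gluon is replaced by a free
abelian vector field of mass $\lambda$, with couplings $g_1=-g_2=g$. Let
$\omega=\sqrt{\bk^2+\lambda^2}$, $\int_k=\int d^3k/(2\pi)^3$ and
$F_n(r)=\int_ke^{i\bk\cdot\br}\omega^{-n}$. The mode expansion gives $\cW=0$,
$C_1^{(n)}=0$, $C_2^{(n)}=-g_1g_2F_n'/2$ and
\be
\cE_{ab}^{ij}=g_ag_b\int_ke^{i\bk\cdot(\bx_a-\bx_b)}\,\frac{\omega^2\delta^{ij}-k^ik^j}{2\omega^3},
\qquad
\cB_{ab}^{ij}=g_ag_b\int_ke^{i\bk\cdot(\bx_a-\bx_b)}\,\frac{\bk^2\delta^{ij}-k^ik^j}{2\omega^3}.
\ee

Consider first the terms that connect the two lines. From
$\cC^{ij}=-g_1g_2\nabla^i\nabla^jF_3/2$ we get $\widetilde\cC=\cB_{12}$. Writing
$rF_1'\delta_\perp^{ij}=(\delta^{ij}\br\cdot\bm\nabla-r^i\nabla^j)F_1$ and integrating
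by parts in $\bk$, we get $rC_2^{(1)}\delta_\perp=\widetilde\cE_{12}$. Hence these
four terms cancel in Eq.~(\ref{U}), for every $\lambda$ and $r$. For $\lambda=0$ and
$g^2=16\pi\als/3$ this is one-gluon exchange. It agrees with the absence of a
$1/(m^3r^2)$ coupling at tree level noted in \cite{BJV}.

Consider now the terms on a single line, at order $\bar\alpha=g^2/(4\pi)$, where we
may set $c_F=c_F^\EM=1$. The tensor $\cE_{11}$ has no part non-analytic in
$\lambda^2$, while that of $\cB_{11}^{ij}$ is
$\delta^{ij}\,\bar\alpha\,\lambda^2\ln\lambda^2/(2\pi)$. Equation (\ref{U}) predicts
the non-analytic term
\be
U=-\frac12\widetilde\cB_{11}-\cB_{11}=-\frac{\bar\alpha}{\pi}\,\lambda^2\ln\lambda^2 .
\label{pred}
\ee
For $r\to\infty$ this must agree with the magnetic moment $q(1+a)/(2M)$ of an
isolated fermion in the relativistic theory. With $\rho=\lambda/m$, and $m$ the pole
mass at $\lambda=0$, the standard one-loop anomaly \cite{BdR} and pole mass are
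\begin{align}
a&=\frac{\bar\alpha}{\pi}\int_0^1dx\,\frac{x^2(1-x)}{x^2+(1-x)\rho^2}
=\frac{\bar\alpha}{\pi}\Big[\frac12-\frac\pi2\rho-\rho^2\ln\rho^2+\cO(\rho^2)\Big],\\
\frac Mm&=1-\frac{\bar\alpha}{2\pi}\int_0^1dx\,(1+x)\ln\Big[1+\frac{(1-x)\rho^2}{x^2}\Big]
=1-\frac{\bar\alpha}{2}\rho+\cO(\rho^2).
\end{align}
In $(1+a)\,m/M$ the term linear in $\rho$ cancels, as required by
$V^{\frac{\sigma\cdot B}{m^2}}=0$. The logarithm coincides with $U/m^2$ from
Eq.~(\ref{pred}). Half of it comes from the spin term and half from the orbital term.

The abelian example does not probe $\cW$. A partial test of $\cW$ comes from the
ultraviolet behaviour. In QCD the anomalous dimension of a chromomagnetic insertion
is compensated by one factor $c_F$, but the term $c_F\cB_{1-}$ has two insertions.
The second one arose from $\bB_a=-i\bPi_a\times\bPi_a$. By Eq.~(\ref{comm}),
intermediate states of very high energy in this product contribute
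$i(\bE_1\times G^2\bE_1-\bE_2\times G^2\bE_2)$ to $-\bB_-$. This is cancelled by the
last term of $\cW$, when both electric fields lie on the same line. We have not
studied the renormalization of $U$ beyond this observation.

\section{Radiative Transitions in pNRQCD}
\label{sec:trans}

For $^3S_1\to{}^1S_0\,\gamma$ and $^3P_J\to{}^1P_1\,\gamma$ we write the width as
\be
\Gamma=\frac43\,\alpha\,e_Q^2\,\frac{k_\gamma^3}{m^2}\Big(1-\frac{k_\gamma}{M_i}\Big)|\cM|^2 .
\ee
With this normalization, the operator $-q\,\bs_-\cdot\bB^\EM/(2m)$ gives $\cM=1$ for
an allowed transition \cite{BJV}. For a singlet-to-triplet transition there is an
additional factor $2J+1$.

Let us first see which terms of $H_\gamma$ contribute. By Eq.~(\ref{deff}), the boost
$\exp(i\bP\cdot{\bf K}/M_f)$ turns the final wave function into
$e^{i\bP\cdot\bR}[1+i\bP\cdot(\bp\times\bs_-)/(8m^2)+\dots]\Phi_f$. Here $\bP=-\bk$,
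and $\bk$ is the photon momentum. The correction is of order $v^3$. Operators that
are odd under $(\br,\bp)\to(-\br,-\bp)$ connect states of equal parity only through
this correction. Among them we need only $\br\cdot\bE^\EM$, which is larger by $1/v$
than the leading M1 operator. The even operators not displayed in
Eq.~(\ref{Hgamma}) carry further powers of $1/m$ or of gradients, and are of relative
order $v^3$ or higher. In the last two terms of Eq.~(\ref{Hgamma}) we may set
$\Omega=\ket0$. Apart from $\bmu$, these are the contributions already identified in
\cite{BJV}.

For $S$ waves, the angular average replaces $r^i\circ p^j$ by $\delta^{ij}w/3$, where
$w=(\br\cdot\bp+\bp\cdot\br)/2$. Using $\bk\times\bE^\EM=k_\gamma\bB^\EM$ and
$\bp\cdot\br=w-3i/2$, the recoil correction contributes
$(k_\gamma/m)(1/8+iw/12)$ to $\cM$. The last term of Eq.~(\ref{Hgamma}) contributes
$c_S^\EM$ times the same expression. The last term of Eq.~(\ref{main}) contributes
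$-ik_\gamma w/(6m)$. For allowed and hindered transitions alike, the sum is
\be
\cM=\bra{n'\,{}^1S_0}\,c_F^\EM\Big(1+\frac{k_\gamma}{4m}-\frac{k_\gamma^2r^2}{24}\Big)
+\frac{i\kappa\,k_\gamma w}{6m}-\frac{5+\kappa}{6}\,\frac{\bp^2}{m^2}
+\frac{\bar U(r)}{m^2}\,\ket{n\,{}^3S_1}+\cO(v^3).
\label{Swave}
\ee
The states are the $S$-wave parts of the spatial eigenfunctions of the full pNRQCD
Hamiltonian, including its spin-dependent terms. The function $\bar U=\tr U/3$ is
\begin{align}
\bar U={}&-\frac{5+\kappa}{6}\,V^{(1)}-\frac{c_F^\EM c_F^2}{3}\,\tr\cB_{11}\nn\\
&+\frac{c_F}{3}\Big[\tr\big(\cE_{1+}-\cB_{1-}+\cW\big)-r\,C_2^{(1)}
-\frac{2}{r^2}\big(r^2C_+^{(3)}\big)'\Big].
\label{Ubar}
\end{align}

In allowed transitions $k_\gamma$ is a fine or hyperfine splitting, at most of order
$mv^3$, and the terms of $\cM$ containing it may be dropped. For $P$ waves the tensor
parts of Eq.~(\ref{main}) also contribute. The spin-triplet wave functions with
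$J=0,1,2$ are proportional to $\hat r^i$, $(\hat\br\times{\bf e})^i$ and
$e^{ij}\hat r^j$, where $e^{ij}$ is symmetric and traceless. After projection on the
singlet $P$ wave, the tensor $\hat r\hat r$ acts on them as a number $t$. The same
holds for $pp/\bp^2$ in momentum space. Thus, for the allowed transitions,
\be
\cM=c_F^\EM\,I-\Big(1-\frac{1-\kappa}{2}\,t\Big)\frac{\langle\bp^2\rangle}{m^2}
+\frac{\langle t\,U_L+(1-t)\,U_T\rangle}{m^2}+\cO(v^3),
\label{allowed}
\ee
with $t=1/3,\,1,\,0,\,2/5$ for $^3S_1$, $^3P_0$, $^3P_1$, $^3P_2$ respectively. The
overlap $I$ of the singlet and triplet radial wave functions differs from 1 at second
order in the spin-dependent potentials.

If $U$ is set to zero and $\kappa$ is neglected in the $\cO(v^2)$ terms,
Eqs.~(\ref{Swave}) and (\ref{allowed}) reduce to the weak-coupling amplitudes of
\cite{BJV}. In QCD, however, $U$ does not vanish identically. The correlators do not
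depend on $m$, whereas $\kappa\to0$ and $c_F\propto\als(m)^{3/11}\to0$ for
$m\to\infty$ at fixed renormalization scale. In this limit
$\bar U\to-5V^{(1)}/6$, and the $1/m$ potential is known to be different from zero
\cite{BPSV,EW}.

\section{Conclusions}

We have matched the magnetic dipole couplings of strongly coupled pNRQCD at order
$1/m^3$. Together with the known lower orders, Eqs.~(\ref{U}) and (\ref{V3}) determine
the M1 transition operator at relative order $v^2$ in terms of flavour-independent
Wilson loops. The new contribution depends on the gluonic excitations of the static
pair. It is not contained in the weak-coupling amplitudes \cite{BJV}, nor in the
potential-model formulas \cite{Grotch}, whose binding corrections involve only a
scalar and a vector potential. This confirms the expectation expressed in
\cite{Vairo}.

We have not evaluated $U$ numerically. The $EE$, $EB$ and $B_1B_2$ correlators in it
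are those recently computed on the lattice for the potentials \cite{EW}, although
most of them enter here with different powers of $\tau$. The lowest terms in the
spectral sum for $\cB_{11}$ involve the hybrid--quarkonium mixing matrix elements,
which are also available \cite{mixing}. The three-field correlator $\cW$ requires a new
calculation. With a cutoff, the single-line correlators contain an $r$-independent
power divergence. It has the form of the leading operator and has to be absorbed in
$c_F^\EM$. A constant in $U$ drops out of the hindered amplitudes at this order, which
makes these the simplest place for a first application. Effects of light quarks, in
particular near the open-flavour thresholds, are outside the present treatment.

\end{document}
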